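\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{propositionA}{Proposition A}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\title[Double Planes Violating BMY]{Double Planes Violating Bogomolov-Miyaoka-Yau in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Easton used abelian covers to construct surfaces of general type with $K^2/\chi>9$ in large characteristics satisfying a congruence. We give a short, self-contained proof of his theorem, valid for every prime $p\geq 5$. The surface is a double cover of a blown-up plane in $\PP^3$, with nonsingular branch curve cut out by the planes defined over $\FF_p$.
\end{abstract}

\maketitle

\section{Introduction}

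By the work of Bogomolov \cite{B}, Miyaoka \cite{M} and Yau \cite{Y}, every complex surface $X$ of general type has $K_X^2\leq 9\chi(\OO_X)$. Counterexamples in positive characteristic have long been known; see \cite[\S8.4]{L} for a survey and \cite{U} for the range of their slopes. Those of Szpiro \cite{S} are Frobenius pullbacks of a smooth non-isotrivial family of curves over a complete curve. His computation is brief, but such a family has to be constructed first. Barthel, Hirzebruch and H\"ofer \cite[\S3.5.J]{BHH} instead applied Hirzebruch's coverings of the plane \cite{H} to line arrangements peculiar to characteristic $p$.

In the latter spirit, Easton \cite{E} proved that for each prime $q\geq 3$ and all sufficiently large primes $p\equiv -1\pmod q$, there is a nonsingular surface of general type in characteristic $p$ with $K^2/\chi>9$. He takes a $(\mathbb{Z}/q\mathbb{Z})^n$-cover, $n\geq 3$, of the plane blown up at its $\FF_p$-points. It is branched over the $\FF_p$-lines and over auxiliary general lines, whose numbers solve a system of congruences, and its invariants are estimated as $p\to\infty$.

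The only cover we need is a double cover with nonsingular branch curve. The facts about it are standard (compare \cite[I.17 and V.22]{BHPV}), and we recall why they hold.

\begin{propositionA}
Let $S$ be a nonsingular projective surface over an algebraically closed field of characteristic different from $2$. Let $B\subset S$ be a nonempty nonsingular curve, possibly disconnected, with $B\sim 2L$ for some divisor $L$. Then there are a nonsingular irreducible projective surface $X$ and a finite morphism $\pi\colon X\to S$ of degree $2$ such that
\[
K_X\sim\pi^*(K_S+L),\qquad \chi(\OO_X)=2\chi(\OO_S)+\tfrac12 L\cdot(L+K_S).
\]
\end{propositionA}

\begin{proof}
Let $f$ be a section of $\OO_S(2L)$ cutting out $B$, and define $X$ by $z^2=f$ in the total space of $\OO_S(L)$. It is nonsingular by the Jacobian criterion, and irreducible because $f$ has simple zeros along $B$. Adjunction gives the first formula. Riemann-Roch applied to $\pi_*\OO_X=\OO_S\oplus\OO_S(-L)$ gives the second.
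\end{proof}

The $\FF_p$-lines of $\PP^2$ do not fit Proposition A: they meet $p+1$ at a time, but their number $p^2+p+1$ is odd. Our strategy is to go up one dimension. The $\FF_p$-planes of $\PP^3$ still meet $p+1$ at a time along lines, and their number $(p+1)(p^2+1)$ is even for odd $p$. A plane section of them therefore supplies a branch curve with nothing to be added. This yields the following result, which contains Easton's theorem.

\begin{theorem*}
Over any algebraically closed field of characteristic $p\geq 5$ there is a nonsingular projective surface $X$ of general type with $\chi(\OO_X)>0$ and $K_X^2/\chi(\OO_X)>9$.
\end{theorem*}

The idea of branching over lines coming from a finite geometry is that of \cite{BHH} and \cite{E}. Line arrangements in which every intersection point has multiplicity $p+1$ were obtained from finite projective spaces by K\"uhne, Szemberg and Tutaj-Gasi\'nska \cite{KST}. Double covers attached to arrangements with even degree and even multiplicities were used by Aceto and Golla \cite{AG}, following Ruberman and Starkston \cite{RS}, to obstruct topological realizations in $\mathbb{CP}^2$. Our contribution is to combine this arrangement with this cover, which reduces the theorem to a computation with three intersection numbers.

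\section{The Construction}

Let $k$ be an algebraically closed field of characteristic $p\geq 5$, and put
\[
m=p+1,\qquad r=(p+1)(p^2+1).
\]

\begin{lemma}\label{lines}
There are $r$ distinct lines in $\PP^2_k$ such that every point lying on two of them lies on exactly $m$ of them.
\end{lemma}

\begin{proof}
Call a linear subspace of $\PP^3_k$ \emph{rational} if it is defined over $\FF_p$. There are $r$ rational planes, and $m$ of them contain any given rational line. Choose $a_0,\dots,a_3\in k$ linearly independent over $\FF_p$. The plane $\Pi=\{\sum a_ix_i=0\}\cong\PP^2_k$ contains no rational point, and hence no rational line. So the rational planes cut $\Pi$ in $r$ distinct lines.

Suppose $x\in\Pi$ lies on two rational planes, and let $\lambda$ be the rational line in which they meet. A rational plane not containing $\lambda$ meets $\lambda$ in a single point, which is rational and so is not $x$. Thus the rational planes through $x$ are exactly the $m$ that contain $\lambda$.
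\end{proof}

Let $s$ be the number of intersection points of these lines. Counting ordered pairs of distinct lines gives
\begin{equation}\label{count}
r(r-1)=sm(m-1).
\end{equation}
Since $r-1=p(p^2+p+1)$, this says that $s=(p^2+1)(p^2+p+1)$.

Let $S$ be the blowup of $\PP^2_k$ at these $s$ points. Write $H$ for the pullback of a line and $E$ for the sum of the exceptional curves, so that $H^2=1$, $H\cdot E=0$, $E^2=-s$ and $\chi(\OO_S)=1$. The strict transforms of the $r$ lines are pairwise disjoint, so their union $B$ is a nonsingular curve. We have
\[
K_S\sim -3H+E,\qquad B\sim rH-mE.
\]
Both $r$ and $m$ are even, so $B\sim 2L$ with $L=\frac r2H-\frac m2E$. Let $\pi\colon X\to S$ be the double cover given by Proposition A.

\begin{lemma}\label{general}
The surface $X$ is of general type.
\end{lemma}

\begin{proof}
Comparing coefficients of $H$ and $E$, and using $r=m(p^2+1)$, we find
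\begin{equation}\label{big}
2m(K_S+L)\sim (m-2)B+2m(p^2-2)H.
\end{equation}
The first summand is effective. The second is big, being the pullback of an ample divisor on $\PP^2_k$. Hence $K_S+L$ is big, and so is its pullback $K_X$.
\end{proof}

\section{Results}

\begin{proposition*}
The invariants of $X$ are
\[
K_X^2=18-2s+\frac{3sm-11r}{2},\qquad \chi(\OO_X)=2+\frac{sm-5r}{8}.
\]
\end{proposition*}

\begin{proof}
On $S$ we have
\[
K_S^2=9-s,\qquad K_S\cdot B=sm-3r,\qquad B^2=r^2-sm^2=r-sm,
\]
the last equality being \eqref{count}. Substitute these in the formulas
\[
K_X^2=2K_S^2+2K_S\cdot B+\tfrac12B^2,\qquad
\chi(\OO_X)=2+\tfrac14K_S\cdot B+\tfrac18B^2,
\]
which follow from Proposition A.
\end{proof}

\begin{proof}[Proof of the Theorem]
The surface $X$ is nonsingular, and of general type by Lemma~\ref{general}. Since $sm=r(p^2+p+1)>5r$, the Proposition gives $\chi(\OO_X)>0$. It also gives
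\[
K_X^2-9\chi(\OO_X)=\frac{r+(3m-16)s}{8},
\]
which is positive because $m\geq 6$.
\end{proof}

For example:
\[
\begin{array}{c|c|c|c|c|c}
p & r & s & K_X^2 & \chi(\OO_X) & K_X^2-9\chi(\OO_X)\\ \hline
5 & 156 & 806 & 4802 & 509 & 221\\
7 & 400 & 2850 & 26318 & 2602 & 2900\\
11 & 1464 & 16226 & 251582 & 23426 & 40748
\end{array}
\]
As $p\to\infty$, the term $sm$ dominates both formulas in the Proposition. So $K_X^2/\chi(\OO_X)$ tends to $12$, the same limit as in \cite{E}.

\medskip
\noindent\textbf{Further Considerations:}
Easton closes by asking whether his surfaces are minimal, and whether a variant of his construction works for all primes. Neither point is needed above, but both are easy to settle for the present construction.

First, $K_X$ is ample, so $X$ is minimal. Let $D$ be the effective divisor on the right of \eqref{big}. Each line of the arrangement contains $(r-1)/p=p^2+p+1$ of the blown-up points. A component $C$ of $B$ therefore has $B\cdot C=C^2=-pm$, and $D\cdot C=m(p^2+p-4)>0$. An exceptional curve has intersection number $m(m-2)>0$ with $D$. Any other irreducible curve meets $B$ nonnegatively and $H$ positively. Thus $D$ is positive on every curve, and $D^2>0$ since $D$ is effective and nonzero. By the Nakai-Moishezon criterion $D$ is ample, and hence so is $K_X$, because $\pi$ is finite.

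Second, Lemma~\ref{lines} and its proof hold with $\FF_p$ replaced by any finite subfield of $k$, and $p$ by the order of that subfield. The remaining arguments use only that this order is odd and at least $5$. So every odd characteristic, including $3$, has infinitely many examples.

In characteristic $2$, use $\FF_8$, for which $m=9$, $r=585$ and $s=4745$. Then $B\sim 3L$ with $L=195H-3E$, and we take the triple cover $z^3=f$. As in Proposition A, it is nonsingular and irreducible, with $K_X\sim\pi^*(K_S+2L)$ and $\pi_*\OO_X=\OO_S\oplus\OO_S(-L)\oplus\OO_S(-2L)$. It is of general type because $9(K_S+2L)\sim 5B+558H$. Its invariants are
\begin{align*}
K_X^2&=3(K_S+2L)^2=93432,\\
\chi(\OO_X)&=3+\tfrac12(5L^2+3K_S\cdot L)=8778,
\end{align*}
and $93432>9\cdot 8778=79002$. The inequality $K_X^2/\chi(\OO_X)>9$ is thus realized in every positive characteristic.

\end{document}
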